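\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\goe}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Sharp bounds for smooth perfectness]{Sharp bounds for smooth perfectness and for decomposition into fiber preserving diffeomorphisms}
\author{Claude}
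\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a foliation of dimension $d\geq1$ and codimension $q$ on a closed manifold $M$. We show that every leaf preserving diffeomorphism near the identity is a product of $\lfloor q/(2d)\rfloor+2$ commutators. The first entries depend smoothly on the diffeomorphism, and the second entries are fixed, arbitrarily small exponentials. The bound is optimal for all $d$ and $q$. In particular, the smooth perfectness number of Haller and Teichmann equals two for the diffeomorphism group of every closed manifold of positive dimension. We also prove a decomposition theorem which needs a single fiber bundle structure and no spanning hypothesis. If there is a nowhere vanishing vertical vector field, three factors suffice.
\end{abstract}

\subjclass{58D05, 57R30}

\maketitle

\section{Introduction}

The identity component of the diffeomorphism group of a closed manifold $M^n$ is perfect, by work of Herman \cite{Her}, Thurston \cite{Thu}, Mather \cite{Mat} and Epstein \cite{Eps}. Haller and Teichmann \cite{HT} asked how many commutators one needs if the factors have to depend smoothly on the diffeomorphism. They attached to a Lie group $G$ the least number $N=N_G$ such that
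\[
f=[S_1(f),h_1]\cdots[S_N(f),h_N]
\]
for all $f$ near $e$, with smooth maps $S_i$, $S_i(e)=e$, and fixed, arbitrarily small exponentials $h_i$. Their tool was a decomposition of $f$ into fiber preserving factors, one for each of several bundles whose vertical distributions span $TM$. For the fiber preserving group of a bundle with fiber $S$ and $q$-dimensional base they obtained $N_G\leq(q+1)N_{\Diff(S)}$, and they deduced for instance $N_{\Diff(S^3)}\leq18$.

Haller, Rybicki and Teichmann \cite{HRT} later proved $N_{\Diff(M)}\leq6(n+1)$ for $n\geq2$. They also showed that four commutators suffice, and three on certain manifolds, if the $h_i$ need only be $C^0$-small. These are the best earlier bounds we know of. Edtmair \cite{Edt} proved smooth perfectness of Hamiltonian groups. Leaf preserving groups are perfect by Rybicki \cite{Ryb}, but need not be uniformly perfect, see Fukui \cite{Fuk}.

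We shall prove that the leaf preserving group $G$ of a foliation of dimension $d$ and codimension $q$ satisfies
\[
2\leq N_G\leq\Bigl\lfloor\frac q{2d}\Bigr\rfloor+2
\]
(section~4), and that both bounds are attained for all $d$ and $q$ (section~5). Thus $N_{\Diff(M)}=2$ for every closed manifold of positive dimension. The same method removes the spanning hypothesis from the decomposition theorem, provided the bundle structures may move with $f$ (section~3). If one bundle has $\nu$ vertical vector fields without common zero, then $\max\{3,\nu+1\}$ fiber preserving factors suffice. With fixed bundles of fiber dimension $d$ one needs at least $n/d$ factors.

\section{Inverse Function Theorems}

Throughout, $M$ is a closed manifold of dimension $n=d+q$ and $\F$ is a smooth foliation of dimension $d\geq1$, with tangent distribution $\D$. We put $\goe=\Gamma(\D)$ and write $\nu$ for the least number of elements of $\goe$ without common zero. In a foliation chart $(x,y)\in\R^d\times\R^q$ the plaques are the level sets of $y$. Our conventions are $[g,h]=ghg^{-1}h^{-1}$ and $[X,Y]=DY\cdot X-DX\cdot Y$.

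We work in Hamilton's tame category \cite{Ham}. Choose a connection on $TM$ for which $\D$ is parallel. Its exponential map $\operatorname{Exp}$ sends small balls in $\D_p$ onto neighborhoods of $p$ in the leaf. So in the tame chart $X\mapsto\operatorname{Exp}\circ X$ of $\Diff(M)$, composition and inversion preserve the tame direct summand $\goe$ near $0$. The corresponding diffeomorphisms generate a connected tame Lie group $G=\Diff(M,\F)$, the leaf preserving group. For $d=n$ it is the identity component of $\Diff(M)$.

\begin{theorem}[{\cite[III.1.1.3]{Ham}}]\label{NM}
Let $P$ be a smooth tame map between open subsets of tame spaces, whose derivative has a smooth tame family of linear right inverses near $x_0$. Then $P$ has a smooth tame right inverse near $P(x_0)$, sending $P(x_0)$ to $x_0$.
\end{theorem}

The last normalization holds because Hamilton's iteration starts at $x_0$ and is stationary for the target $P(x_0)$.

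\begin{definition}
For $b\in G^N$ define $L_b:\goe^N\to\goe$ by $L_bX=\sum_i(X_i-b_i^*X_i)$. We call $h\in G^N$ \emph{admissible} if $L_b$ has a smooth tame family of linear right inverses for $b$ near $h$.
\end{definition}

\begin{lemma}\label{lin}
Let $h\in G^N$.
\begin{enumerate}
\item[(a)] If $h$ is admissible, then $g\mapsto[g_1,h_1]\cdots[g_N,h_N]$ has a smooth tame local right inverse through $(e,\dots,e)$.
\item[(b)] The same is true of $g\mapsto g_1h_1g_1^{-1}\cdots g_Nh_Ng_N^{-1}$ if the tuple with entries $(h_1\cdots h_{i-1})h_i(h_1\cdots h_{i-1})^{-1}$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Each map is a product of $N$ factors. Let $p_i$ be the product of the first $i-1$ of them, and put $a_i=g_ih_ig_i^{-1}$ and $b_i=p_ia_ip_i^{-1}$. In the right trivialization the derivative at $g$ is
\[
\xi\mapsto\sum_i\Ad_{p_i}(1-\Ad_{a_i})\xi_i=L_b\bigl((-\Ad_{b_ip_i}\xi_i)_i\bigr).
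\]
At $g=(e,\dots,e)$ the tuple $b$ is the one assumed admissible, so Theorem~\ref{NM} applies.
\end{proof}

Right inverses of $L_b$ will come from a linear inverse function theorem. Let $B\subset\R^d$ and $B'\subset\R^q$ be closed Euclidean balls about $0$. A \emph{datum} $c$ consists of finitely many smooth maps $\varphi_j:B\times B'\to\inn B$ with $|D_x\varphi_j|<1$, and smooth matrix valued functions $A_j$ and $C_\alpha$. It acts on $\R^d$-valued functions by
\begin{equation}\label{T}
(T_cu)(x,y)=\sum_jA_j(x,y)\,u(\varphi_j(x,y),y)+\sum_{|\alpha|\leq1}C_\alpha(x,y)\,\partial_x^\alpha u(0,y).
\end{equation}
Freezing $y$ gives an operator $T_{c,y}$ on functions on $B$.

\begin{proposition}\label{res}
Suppose that, for some $r_0\geq1$, all $1-T_{c_0,y}$ are injective on $C^{r_0}(B,\R^d)$. Then for $c$ near $c_0$ all $1-T_{c,y}$ are bijective on $C^\infty(B,\R^d)$, the operator $1-T_c$ is bijective on $C^\infty(B\times B',\R^d)$, and $(c,v)\mapsto(1-T_c)^{-1}v$ is smooth tame.
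\end{proposition}

The first step of the proof is the usual argument for transfer operators, compare \cite{Rue,KL}.

\begin{proof}
Write $|\cdot|_r$ and $\|\cdot\|_r$ for the $C^r$-norms on $B$ and on $B\times B'$. Choose $s>r_0$ such that $\sum_j|A_j||D_x\varphi_j|^s\leq\frac12$ for all $c$ near $c_0$.

\emph{Bijectivity.} For $r\geq s$ the chain rule gives
$\sup|D^rT_{c,y}u|\leq\frac12\sup|D^ru|+C|u|_{r-1}$. Hence
\begin{equation}\label{LY}
|u|_r\leq C\bigl(|u-\tau T_{c,y}u|_r+|u|_{r-1}\bigr),\qquad0\leq\tau\leq1,
\end{equation}
where $C$ depends only on $r$ and on a bound for $\|c\|_r$. The inclusion $C^r\subset C^{r-1}$ is compact, so the operators $1-\tau T_{c,y}$ are semi-Fredholm on $C^r$. Their index does not depend on $\tau$ \cite[IV.5]{Kat}, and is therefore zero. Next, for $c$ near $c_0$ and all $y$,
\begin{equation}\label{low}
|u|_s\leq C|u-T_{c,y}u|_s.
\end{equation}
Otherwise there are $c_i\to c_0$, $y_i\to y$ and $u_i$ with $|u_i|_s=1$ and $|u_i-T_{c_i,y_i}u_i|_s\to0$. A subsequence converges in $C^{s-1}$ to a fixed point of $T_{c_0,y}$, which is nonzero by \eqref{LY}. This contradicts the hypothesis.

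So $1-T_{c,y}$ is invertible on each $C^r$, $r\geq s$. By \eqref{LY}, \eqref{low} and induction on $r$, the inverses are bounded uniformly in $y$. For smooth $v$ put $u_y=(1-T_{c,y})^{-1}v_y$. The identity
\begin{equation}\label{resolv}
u_y-u_{y'}=(1-T_{c,y})^{-1}\bigl(v_y-v_{y'}+(T_{c,y}-T_{c,y'})u_{y'}\bigr)
\end{equation}
shows that $y\mapsto u_y\in C^\infty(B,\R^d)$ is continuous and differentiable, with derivative $(1-T_{c,y})^{-1}(\partial_yv_y+(\partial_yT_{c,y})u_y)$. By induction it is smooth. Thus $1-T_c$ is bijective.

\emph{The tame estimate.} Let $v=u-T_cu$. We may assume that $\|c\|_{s+2}$ is bounded. Call $\max\{|\beta|,|\alpha|+|\beta|-s\}$ the \emph{level} of $\partial_x^\alpha\partial_y^\beta$. The norm
\[
[u]_r=\max_{|\alpha|\leq s}\|\partial_x^\alpha u\|_r
\]
is the supremum of all derivatives of level at most $r$. These norms satisfy the usual interpolation inequalities, and \eqref{low} gives $[u]_0\leq C[v]_0$. Fix $r\geq1$ and put
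\[
\Lambda=[u]_{r-1}+(1+\|c\|_{r+s+1})[u]_0.
\]

Let $\partial^\gamma=\partial_x^\alpha\partial_y^\beta$ have level at most $r$. Each term of $\partial^\gamma T_cu$ is a coefficient times a value of some $\partial^\delta u=\partial_x^{\alpha'}\partial_y^{\beta'}u$ with $\beta'\leq\beta$. For the first sum in \eqref{T}, the coefficient is a sum of products $\partial^{\gamma_0}A_j\prod_i\partial^{\gamma_i}\varphi_j$ with
\[
|\gamma_0|+\sum_{i\geq1}(|\gamma_i|-1)=|\gamma|-|\delta|\geq0.
\]
By interpolation it is at most $C(1+\|c\|_{|\gamma|-|\delta|+1})$. For the second sum, $\partial^\delta$ has level $|\beta'|$ and the coefficient is at most $C\|c\|_{|\gamma|-|\beta'|}$. In either case a term of level $i<r$ is at most
\[
C(1+\|c\|_{r+s+1-i})[u]_i\leq C\Lambda,
\]
by interpolation between $i=0$ and $i=r-1$.

For the terms of level $r$ put
\[
\mu_l=\max_{|\beta|=l}\sup|D_x^{r+s-l}\partial_y^\beta u|\quad(0\leq l<r),\qquad\mu_r=\max_{|\beta|=r}[\partial_y^\beta u]_0.
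\]
Let $|\beta|=l$. A term of level $r$ with $\beta'\neq\beta$ has $|\delta|=|\gamma|=r+s$, so it is at most $C(\mu_0+\dots+\mu_{l-1})$. If $l<r$, the other terms of level $r$ in $D_x^{r+s-l}\partial_y^\beta T_cu$ add up to
\[
\sum_jA_j\,(D_x^{r+s-l}\partial_y^\beta u)(\varphi_j,y)\,(D_x\varphi_j,\dots,D_x\varphi_j),
\]
which has norm at most $\mu_l/2$. If $l=r$, the terms with $\beta'=\beta$ add up to $\partial_x^\alpha T_c\partial_y^\beta u$, and we apply \eqref{low} to $\partial_y^\beta u$. In both cases
\[
\mu_l\leq C([v]_r+\Lambda+\mu_0+\dots+\mu_{l-1}).
\]
Induction on $l$ gives $[u]_r\leq C([v]_r+\Lambda)$. Since $[u]_{r-1}\leq\varepsilon[u]_r+C_\varepsilon[u]_0$, we arrive at
\[
\|u\|_r\leq C\bigl(\|v\|_{r+s}+(1+\|c\|_{r+s+1})\|v\|_s\bigr).
\]
This estimate and the analogue of \eqref{resolv} for $c$ show that the family of inverses is continuous and tame. Such a family of inverses of a smooth tame family is smooth tame \cite[I.5.3.1, II.3.1.1]{Ham}.
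\end{proof}

\section{The Decomposition Theorem}

This section decomposes an arbitrary small diffeomorphism of $M$ by means of the single foliation $\F$. The lemmas used for this will serve again in section~4.

\begin{theorem}\label{dec}
Let $k=\max\{3,\nu+1\}$. There are $a_1,\dots,a_k\in\Diff(M,\F)$, a neighborhood $\mathcal V$ of $e$ in $\Diff(M)$ and smooth tame maps $\gamma_i:\mathcal V\to\Diff(M)$ such that
\[
f=f_1\cdots f_k,\qquad f_i=\gamma_i(f)\,a_i\,\gamma_i(f)^{-1},\qquad\text{for all }f\in\mathcal V.
\]
In particular $f_i$ preserves every leaf of $\gamma_i(f)_*\F$. The $a_i$ and the $\gamma_i(e)$ can be taken arbitrarily close to $e$.
\end{theorem}

We produce admissible tuples by a linear version of Mather's device of fragmenting and rescaling \cite{Mat,Eps}. Let $Q=[-1,1]^d$ and $I=\{-2,\dots,2\}^d$. Let $B$ have radius $3\sqrt d$ and let $B'$ have radius $1$. Fix $\chi\in C^\infty_c(\inn Q)$ with $\sum_{l\in\Z^d}\chi(x-l)=1$, and put $\chi_l(x)=\chi(2x-l)$. Then $\sum_{l\in I}\chi_l=1$ on $Q$. For a family $\varphi=(\varphi_l)_{l\in I}$ near $\varphi^0_l(x,y)=(x+l)/2$ consider
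\begin{equation}\label{sub}
T_\varphi u=\sum_{l\in I}(\chi_l\circ\varphi_l)\,(D_x\varphi_l)^{-1}u(\varphi_l,y).
\end{equation}

Proposition~\ref{res} applies at $\varphi^0$. Indeed, a fixed point $u\in C^{d+2}(B,\R^d)$ is supported in $\supp\chi$. Extending it by zero we get $u=\chi w$, where $w(x)=2\sum_{l\in\Z^d}u((x+l)/2)$ is $\Z^d$-periodic. Its Fourier coefficients satisfy
\[
\hat w(m)=2^{d+1}\int_{\R^d}u(x)e^{-4\pi im\cdot x}dx=2^{d+1}\hat w(2m).
\]
So $\hat w(0)=0$. Since $\hat w(m)=O(|m|^{-d-2})$, iteration gives $\hat w(m)=0$ for $m\neq0$ too. Hence $u=0$.

Fix an open neighborhood $\mathcal N$ of $\varphi^0$ on which the conclusion of Proposition~\ref{res} holds and on which $\varphi_l(Q\times\{y\})\supset\supp\chi_l$ for all $l$ and $y$.

\begin{definition}
Let $\Gamma\subset G$ be a subgroup. A foliation chart whose range contains $B\times B'$ is a \emph{subdivision chart} for $\Gamma$ if there are $w_l\in\Gamma$ and $\varphi\in\mathcal N$ with $w_l(x,y)=(\varphi_l(x,y),y)$ on $B\times B'$, for all $l\in I$. Its \emph{core} is $\inn(Q\times B')$.
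\end{definition}

\begin{definition}
A tuple $Y\in\goe^N$ satisfies the \emph{rank condition} at $p$ if every $1$-jet at $p$ of a vector field on the leaf through $p$ is realized by an element of the Lie algebra generated by the $Y_i$. This is an open condition on $(Y,p)$.
\end{definition}

We need three lemmas.

\begin{lemma}\label{core}
Let $h\in G^N$ generate $\Gamma$, and let $\rho\in C^\infty(M)$ be supported in the core of a subdivision chart for $\Gamma$. Then for $b$ near $h$ there is a smooth tame family of linear maps $R_b:\goe\to\goe^N$ with $L_bR_bv=\rho v$. Consequently $h$ is admissible if such cores cover $M$.
\end{lemma}

\begin{lemma}\label{rank}
Let $Y$ satisfy the rank condition at $p$. Then every neighborhood of $p$ contains a chart, with $p$ in its core, which for all small $t>0$ is a subdivision chart for the group generated by the $\exp(tY_i)$.
\end{lemma}

\begin{lemma}\label{gen}
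\textup{(a)} For $N\geq2$, a residual set of $Y\in\goe^N$ satisfies the rank condition at every point which is not a common zero of the $Y_i$.

\textup{(b)} For a residual set of $W\in\goe$, the zero set of $W$ meets every plaque in a totally disconnected set.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{core}]
Write the $w_l$ as words $w_l(h)$. A nearby $b$ is joined to $h$ by a short path in $G^N$, along which $w_l(b)(x,y)$ moves inside its plaque. So $w_l(b)=(\varphi_l,y)$ on $B\times B'$, with $\varphi\in\mathcal N$ a smooth tame function of $b$.

Put $u=(1-T_\varphi)^{-1}(\rho v)$. It vanishes on every plaque which misses $\supp\rho$, and $u=\rho v+T_\varphi u$ is supported in $Q\times B'$. So it extends by zero to an element of $\goe$. By the choice of $\mathcal N$, the field $w_l(b)^*(\chi_lu)$ on $M$ is supported in $Q\times B'$, where it is the $l$-th term of \eqref{sub}. Therefore
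\[
\rho v=\sum_{l\in I}(1-w_l(b)^*)(\chi_lu)\qquad\text{on }M.
\]
The identities
\[
1-(ww')^*=(1-w^*)+(1-w'^*)w^*,\qquad1-(w^{-1})^*=-(1-w^*)(w^{-1})^*
\]
turn the right hand side into $L_bX$, with $X$ smooth tame in $(b,u)$ and linear in $u$. The last assertion follows with a partition of unity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rank}]
We use the Chow--Rashevskii theorem \cite[Chapter~2]{Mon} in the following form. Given bracket generating vector fields on a connected manifold, any two points are joined by a concatenation of integral curves, run in either direction. The total time can be made arbitrarily small if the second point is close enough to the first.

Center a small foliation chart at $p$, and let $V$ be a ball about $0$ in the plaque on which the rank condition holds. The lift $\hat X(x,A)=(X(x),DX(x)A)$ to $V\times\operatorname{GL}^+(d,\R)$ preserves brackets, so the $\hat Y_i$ are bracket generating. Join $(0,\id)$ to $(0,\frac12\id)$ by a fixed concatenation. Continue to $(\frac\delta2l,\frac12\id)$ by one whose total time tends to $0$ with $\delta$.

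The corresponding compositions $w_{l,\delta}$ of flows of the $Y_i$ are bounded in every $C^r$ as $\delta\to0$. On a fixed neighborhood of $p$ the trajectories stay in the chart, so there $w_{l,\delta}=(\psi_{l,\delta},y)$, with $\psi_{l,\delta}(0,0)=\frac\delta2l$ and $D_x\psi_{l,\delta}(0,0)=\frac12\id$. By Taylor's formula,
\[
\delta^{-1}\psi_{l,\delta}(\delta x,\delta^2y)=\tfrac12(x+l)+O(\delta)\qquad\text{in every }C^r(B\times B').
\]
Fix $\delta$ so small that this family lies in $\mathcal N$, and rescale the chart accordingly. Now round each of the finitely many flow times to a multiple of $t$. For small $t$ the resulting words in the $\exp(tY_i)$ still preserve $y$ and still give a family in $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gen}]
(a) We adapt an argument of Lobry \cite{Lob}. Let $m=n+d+d^2$. To a leafwise $(2m-1)$-jet of $(Y_1,Y_2)$ with $Y_1\neq0$ assign the $1$-jets of $\ad_{Y_1}^{2j}Y_2$, $0\leq j<m$. In coordinates with $Y_1=\partial_1$ these consist of the derivatives $\partial_1^{2j}Y_2$ and $\partial_i\partial_1^{2j}Y_2$, whose multi-indices are pairwise distinct. So for fixed $Y_1$ the assignment is linear and onto in $Y_2$, and hence it is a submersion. The $m$-tuples which do not span $\R^{d+d^2}$ form finitely many manifolds of codimension at least $n+1$. By Thom's jet transversality theorem, a residual set of $Y$ avoids them. Apply this to all ordered pairs of distinct indices, in the charts of a finite atlas.

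(b) Fix a compact box $Q\times B'$ in a foliation chart, a coordinate $x^i$ and distinct rationals $\tau_0,\dots,\tau_q\in(-1,1)$. Consider
\[
(x_0,\dots,x_q,y)\mapsto(W(x_j,y))_j\in\R^{d(q+1)},\qquad x_j\in Q\cap\{x^i=\tau_j\},\quad y\in B'.
\]
The domain has dimension $d(q+1)-1$, so the image is a compact null set. We can translate it by adding to $W$ a field which is constant on each of the $q+1$ slices. Hence it misses $0$ for an open and dense set of $W$.

Intersect these sets over all $i$, all $(\tau_j)$ and finitely many boxes whose interiors cover $M$. A connected set of zeros in $Q\times\{y\}$ with more than one point projects onto a nondegenerate interval in some coordinate, and this has been excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dec}]
Put $m=k-1\geq2$. Choose $Y_1,\dots,Y_m\in\goe$ without common zero, such that $Y=Y_1$ satisfies Lemma~\ref{gen}(b).

\emph{Step 1: a transversal.} Every point lies on a nonconstant orbit of some $Y_i$, and this orbit is not contained in the zero set of $Y$. So $M$ is covered by finitely many compact sets, each of which is mapped by some $\exp(\tau Y_i)$ into one compact set $K\subset\{Y\neq0\}$.

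There is a finite disjoint union $\Sigma$ of compact $(n-1)$-discs, transverse to $Y$, whose interior meets every $Y$-orbit through $K$. To find it, cover $K$ by finitely many compact flow boxes and treat them in turn. An orbit segment of a box meets the discs already chosen in finitely many points. A small level disc through another of its points therefore misses them. Finitely many such discs, put on distinct levels, serve for the box. Let $O\supset K$ be the union of the $Y$-orbits through $\inn\Sigma$, an open set.

\emph{Step 2: changing $Y_m$.} Put $Y_m'=(1-\rho)Y_m+3\rho Y$, where $\rho=1$ near $\Sigma$ and $\rho$ is supported within distance $\varepsilon$ of $\Sigma$. We claim that for small $\varepsilon$ every point can be moved into $O$ by the flows of $Y_1,\dots,Y_{m-1},Y_m'$.

By transversality there is a constant $C$ such that, for small $\sigma>0$ and every $z\in M$, one of the two points $\exp(sY)z$, $s\in\{0,C\sigma\}$, has distance at least $(1+\sup|Y_m|)\sigma$ from $\Sigma$. For this $s$ and for $\varepsilon<\sigma$, the point
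\[
\exp(-sY)\exp(\pm\sigma Y_m')\exp(sY)z=\exp(-sY)\exp(\pm\sigma Y_m)\exp(sY)z
\]
has distance $O(\sigma^2)$ from $\exp(\pm\sigma Y_m)z$, uniformly in $z$ and $\varepsilon$. Taking $|\tau|/\sigma$ such steps, we reach $\exp(\tau Y_m)z$ up to $O(\sigma)$. Only finitely many $\tau$ occur in Step~1, and $K$ is compact in $O$, so the claim follows. From now on we write $Y_m$ for $Y_m'$.

\emph{Step 3: a tower.} For small $t>0$ put
\[
\zeta=\exp(tY),\qquad g_1=\zeta^2,\qquad g_i=\exp(tY_i)\quad(2\leq i\leq m),
\]
and let $U=\bigcup_{|s|<t}\exp(sY)(\inn\Sigma)$. Two of the sets $\zeta^j(U)$, $0\leq j\leq14$, are disjoint whenever their indices differ by at least $2$. Moreover $g_m=\zeta^3$ and $g_1^{-1}g_m=\zeta$ on a neighborhood of $\Sigma$ which does not depend on $t$.

By compactness, finitely many compositions of flows suffice in Step~2. Rounding their times to multiples of $2t$, we see that every point is moved into $O$ by a word in the $g_i$. From there it is moved into $U$ by powers of $g_1$ and $g_1^{-1}g_m$. Fix such a $t$. There are then finitely many words $w$, compact sets $M_w$ covering $M$, and a compact set $D\subset U$ with $w(g)(M_w)\subset\inn D$.

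\emph{Step 4: the factors.} We now use the preceding lemmas for $\Diff(M)$, that is, with $d=n$. A generic pair of vector fields on $M$ has no common zero. Cutting off a pair from Lemma~\ref{gen}(a), we obtain $W,W'$ with compact support in $U$ which satisfy the rank condition on $D$. For small $\tau>0$ put
\begin{gather*}
u_j=\zeta^j\exp(\tau W)\zeta^{-j},\qquad v_j=\zeta^j\exp(\tau W')\zeta^{-j},\\
\beta=u_0u_6^{-1}v_8v_{14}^{-1},\qquad\psi=u_0u_2u_4v_8v_{10}v_{12},\qquad\psi'=u_0u_3v_8v_{11}.
\end{gather*}
Factors with disjoint supports commute, so the products telescope, as in the displacement argument of \cite{BIP,HRT}:
\[
\psi g_1\psi^{-1}=\beta g_1,\qquad\psi'g_m\psi'^{-1}=\beta g_m.
\]
Hence each of
\[
h_1=\beta g_1,\qquad h_i=g_{i-1}^{-1}g_i\quad(2\leq i\leq m),\qquad h_k=(\beta g_m)^{-1}
\]
is conjugate, by a small diffeomorphism, to a small element $a_i$ of $\Diff(M,\F)$. Also $h_1\cdots h_k=e$.

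The group $\Gamma$ generated by the $h_i$ contains all $\beta g_i$. So it contains $\eta=g_1^{-1}g_m$ and $\beta'=\beta g_1\eta^{-2}$. On $U$ the elements $\beta'$ and $\eta^{-8}\beta'\eta^8$ agree with $u_0$ and $v_0$, which preserve $U$. By Lemma~\ref{rank}, for small $\tau$ the set $D$ is covered by cores of subdivision charts for $\Gamma$. For small $\tau$ the words $w(\beta g_1,\dots,\beta g_m)$ also map $M_w$ into $D$. A $\Gamma$-translate of a subdivision chart is again one, so the cores cover $M$.

By Lemma~\ref{core} every generating tuple of $\Gamma$ is admissible. In particular this holds for the tuple in Lemma~\ref{lin}(b), and that lemma gives the theorem.
\end{proof}

For fiber bundles the number of factors cannot be lowered, as long as the fibers are too small to span.

\begin{proposition}\label{opt}
Let $\F$ be given by the fibers of a bundle $\pi:M\to M'$. Suppose that $f=f_1\cdots f_k$ for all $f$ near $e$ in $\Diff(M)$, where $f_i$ preserves each fiber of $\pi_i=\pi\circ\gamma_i^{-1}$ and $f_i,\gamma_i\in\Diff(M)$ depend smoothly on $f$. If $kd<n$, then $k\geq3$. If moreover the $f_i$ and $\gamma_i$ are sufficiently close to $e$ at $f=e$, then $k\geq\nu+1$.
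\end{proposition}

\begin{proof}
All objects are taken at $f=e$, and dots denote derivatives along $f=\exp(\varepsilon X)$. Put $\xi_i=\dot f_i\circ f_i^{-1}$. From $\pi_i\circ f_i=\pi_i$ we get
\begin{equation}\label{var}
d\pi_i(\xi_i)=\dot\pi_i\circ f_i^{-1}-\dot\pi_i.
\end{equation}

Suppose the $f_i$ have a common fixed point $z$. The proper subspace $E=\sum_i\ker d_z\pi_i$ contains the images of all $d_zf_i-\id$, and by \eqref{var} it contains all $\xi_i(z)$. Then $X(z)\in E$ for every $X$, which is absurd. Since $f_1\cdots f_k=e$, it follows that $k\geq2$ and that $f_1,\dots,f_{k-1}$ have no common fixed point. For small data write $f_i=\operatorname{Exp}\circ X_i$. Each nonzero value of $X_i$ makes a small angle with $\D$. So the orthogonal projections of $X_1,\dots,X_{k-1}$ to $\D$ have no common zero, and $k-1\geq\nu$.

Finally let $k=2$, so that $f_2=f_1^{-1}$. As $2d<n$, there are real functions $F_i=\theta_i\circ\pi_i$ with $dF_1=dF_2\neq0$ at some point $z$. Both are $f_1$-invariant, and the closure of the $f_1$-orbit of $z$ lies in one fiber of $\pi_1$. So $dF_1=dF_2\neq0$ on this closure. Let $\mu$ be an invariant probability measure on it. By \eqref{var}, $\int dF_i(\xi_i)\,d\mu=0$. Since $X=\xi_1+(f_1)_*\xi_2$, we get $\int dF_1(X)\,d\mu=0$ for every $X$. This fails for $X=\operatorname{grad}F_1$.
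\end{proof}

\section{Perfectness of leaf preserving Diffeomorphisms}

We turn to commutators in $G=\Diff(M,\F)$, and first recall two invariants from \cite{HT}.

\begin{definition}
$N_G$ is the least $N$ such that every neighborhood of $e$ contains exponentials $h_1,\dots,h_N$ for which $g\mapsto[g_1,h_1]\cdots[g_N,h_N]$ has a smooth local right inverse through $(e,\dots,e)$. $N_\goe$ is the least $N$ such that
\[
K_Y:\goe^N\to\goe,\qquad K_YX=\sum_i[X_i,Y_i],
\]
has a bounded linear right inverse for some $Y\in\goe^N$.
\end{definition}

One always has $N_\goe\leq N_G$ \cite[Lemma~1]{HT}. Let $w_d$ be the top Stiefel--Whitney class of $\D$.

\begin{theorem}\label{main}
For every foliation of dimension $d\geq1$ and codimension $q$ on a closed manifold,
\[
2\leq N_\goe\leq N_G\leq\Bigl\lfloor\frac q{2d}\Bigr\rfloor+2.
\]
Moreover $\nu/2\leq N_\goe\leq N_G\leq\max\{2,\nu\}$ and $w_d^{\,2N_\goe-1}=0$.
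\end{theorem}

With so few vector fields, common zeros cannot always be avoided.

\begin{definition}
A common zero $p$ of $Y\in\goe^N$ is \emph{nondegenerate} if
\begin{enumerate}
\item[(i)] the leafwise linearization of $Y_1$ satisfies $|DY_1(p)+3\id|<1$ for some inner product on $\D_p$, and
\item[(ii)] every leafwise $1$-jet at $p$ is the $1$-jet of some $K_YX$.
\end{enumerate}
\end{definition}

At a common zero, the $1$-jet of $K_YX$ depends only on the $1$-jet of $X$ and the $2$-jet of $Y$. The theorem rests on the next three lemmas.

\begin{lemma}\label{crit}
Suppose all common zeros of $Y\in\goe^N$ are nondegenerate and the rank condition holds at all other points. Then $(\exp(tY_i))_i$ is admissible for all small $t>0$.
\end{lemma}

\begin{lemma}\label{exist}
If $(2N-1)d>n$, then some $Y\in\goe^N$ satisfies the hypotheses of Lemma~\ref{crit}.
\end{lemma}

\begin{lemma}\label{obs}
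If $K_Y:\goe^N\to\goe$ is onto, then $N\geq2$, $\nu\leq2N$ and $w_d^{2N-1}=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{crit}]
Write $h=(\exp(tY_i))_i$ and let $Z$ be the set of common zeros. Near $Z$ we use a linear form of Sternberg's contraction argument \cite{Ste}.

Let $p\in Z$. By (i) and the implicit function theorem there are a foliation chart centered at $p$, small balls $B,B'$ and $\theta<1$ such that $Y_1(0,y)=0$ and $|D_xY_1+3\id|\leq\theta$ on $B\times B'$. Hence $h_1=(\varphi,y)$ there, with
\begin{equation}\label{pinch}
\varphi(0,y)=0,\qquad|D_x\varphi|\leq e^{-(3-\theta)t},\qquad|(D_x\varphi)^{-1}|\leq e^{(3+\theta)t}.
\end{equation}
Let $\mathcal A$ be the space of affine vector fields on $\R^d$. For each $y$ let $Ju\in\mathcal A$ denote the first Taylor polynomial of $u(\cdot,y)$ at $0$. After shrinking $B'$, condition (ii) shows that $JK_Y:\mathcal A^N\to\mathcal A$ is onto for all $y$. On $\mathcal A^N$ we have $t^{-1}JL_h\to JK_Y$ as $t\to0$, uniformly in $y$. So for small $t$ the map $JL_h$ has a right inverse $\sigma:\mathcal A\to\mathcal A^N$ which is smooth in $y$.

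For $b$ near $h$ and $u\in C^\infty(B\times B',\R^d)$ put
\[
X(u)=(u-Ju,0,\dots,0)+\sigma Ju.
\]
Since $b_1$ maps $B\times B'$ into itself, $L_bX(u)$ is defined on $B\times B'$. It equals $u-T_bu$, where
\[
T_bu=b_1^*u+(1-b_1^*-L_b\sigma)Ju.
\]
This operator has the form \eqref{T}, with a datum that is smooth tame in $b$.

Let $u\in C^2(B,\R^d)$ satisfy $u=T_{h,y}u$. Applying $J$ to $L_hX(u)=0$ gives $Ju=0$, because $h_1$ fixes $x=0$. Thus $u=h_1^*u$ and $\kappa=\sup|u(x)|/|x|^2$ is finite. By \eqref{pinch}, $\kappa\leq e^{(3\theta-3)t}\kappa$, so $u=0$. Therefore Proposition~\ref{res} applies.

For $v$ supported in a fixed compact subset of $U_p=\inn(\frac14B\times B')$ let $u=(1-T_b)^{-1}v$. It vanishes for $y$ near $\partial B'$. Choose $\vartheta(x)$ equal to $1$ on $\frac12B$ and supported in $\frac34B$. Then $\vartheta X(u)$ extends by zero to an element of $\goe^N$. If $t$ is small and $b$ is near $h$, the error $v-L_b(\vartheta X(u))$ is supported in
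\[
E_p=(B\setminus\inn\tfrac14B)\times B'.
\]
This set misses $Z$, and neither $U_p$ nor $E_p$ depends on $t$.

Take finitely many functions, each supported in some $U_p$, whose sum is $1$ near $Z$. With them we obtain a smooth tame linear family $R_b'$ such that, for every $v\in\goe$, the field $v-L_bR'_bv$ is supported in a compact set $E\subset M\setminus Z$ independent of $t$. Cover $E$ by finitely many cores from Lemma~\ref{rank}. For small $t$, Lemma~\ref{core} gives a family $R_b''$ with $L_bR_b''v=v$ whenever $\supp v\subset E$. Then $R_b'+R_b''(1-L_bR_b')$ is a smooth tame right inverse of $L_b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exist}]
Note that $N\geq2$. Fix a metric and a connection $\nabla$ on $\D$, and take all derivatives along the leaves. Let $\mathcal O\subset\goe^N$ consist of the $Y$ with $|\nabla Y_1+3\id|<1$ at every common zero. It is open because $M$ is compact. By Lemma~\ref{gen}(a) it suffices to show that $\mathcal O$ is nonempty and that, for a residual set of $Y$, condition (ii) holds at all common zeros.

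The first claim is an elementary case of holonomic approximation, compare \cite{EM}. Take $W$ as in Lemma~\ref{gen}(b), with zero set $Z$. For $p=(x_0,y_0)\in Z$ choose $V_p\in\goe$ with $|\nabla V_p+3\id|<1$ on a neighborhood $O_p$ of $p$. The set $Z$ meets the plaque of $p$ in a locally compact, totally disconnected set. So there is a function $\vartheta(x)\geq0$ with small support and $\vartheta(x_0)=1$ which is locally constant near that set. Then $\supp d\vartheta\times\{y\}$ misses $Z$ for all $y$ near $y_0$. Multiplying by a bump function in $y$, we get $\rho_p\geq0$, supported in $O_p$ and positive at $p$, whose leafwise differential vanishes on $Z$.

Finitely many $\rho_p$ have a positive sum on $Z$. Multiply them by a smooth function which equals the reciprocal of this sum near $Z$, and call the results $\lambda_p$. The field $Y_1=\sum\lambda_pV_p$ satisfies $\nabla Y_1=\sum\lambda_p\nabla V_p$ on $Z$, and this is a convex combination. Thus $(Y_1,W,\dots,W)\in\mathcal O$.

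For the second claim, write the $2$-jet of $Y_i$ at a common zero as $A_ix+\frac12H_i(x,x)$. For $X_i=v_i+B_ix$ the $1$-jet of $K_YX$ is
\[
\Bigl(\sum_iA_iv_i,\ \sum_i\bigl(A_iB_i-B_iA_i+H_i(v_i,\cdot)\bigr)\Bigr).
\]
Suppose that only scalar matrices commute with all $A_i$. Then the sums $\sum(A_iB_i-B_iA_i)$ exhaust the traceless matrices, by duality with respect to the trace form. So (ii) holds if in addition the map
\[
\R^{Nd}\to\R^{d+1},\qquad(v_i)\mapsto\sum_i\bigl(A_iv_i,\operatorname{tr}H_i(v_i,\cdot)\bigr)
\]
is onto. Its matrix is a linear and surjective function of the jets, so it fails to be onto in codimension $(N-1)d$.

Now suppose a nonscalar matrix commutes with all $A_i$, so that $d\geq2$. The algebra generated by this matrix has a nonzero nilpotent, or a nontrivial idempotent, or is isomorphic to $\mathbb C$. So the $A_i$ commute with a nonscalar $C$ satisfying $C^2\in\{0,C,-\id\}$. Such $C$ form finitely many conjugacy classes. The dimension $o$ of a class is $2r(d-r)$ with $0<r<d$, or $d^2/2$; in all cases $o\geq d$. The tuples $(A_i)$ commuting with some member of the class form a set of dimension at most $o+N(d^2-o)$. Again the codimension is at least $(N-1)d$.

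A common zero imposes $Nd$ further conditions. So the $2$-jets to be avoided lie in a semialgebraic set of codimension at least $(2N-1)d>n$, and jet transversality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{obs}]
Let $\dv$ be the divergence along the leaves for a metric on $\D$, and let $\nabla$ be a connection on $\D$. Define
\[
\Phi:\D^{\oplus N}\to\D\oplus\R,\qquad\Phi(v)=\sum_i\bigl(\nabla_{v_i}Y_i,\ v_i(\dv Y_i)\bigr).
\]
We have $\dv[X,Y]=X(\dv Y)-Y(\dv X)$. So at a common zero $p$ of the $Y_i$, the value of $(K_YX,\dv K_YX)$ is $\Phi(X(p))$. Hence $\Phi$ is onto at every common zero. In particular the $Y_i$ and the leafwise gradients of the $\dv Y_i$ have no common zero, and $\nu\leq2N$.

Let $\ell$ be the tautological line bundle over $\mathbb P(\D\oplus\R)$ and put $x=w_1(\ell)$. The $Y_i$ and the restriction of the adjoint $\Phi^*$ to $\ell$ form a nowhere vanishing section of $(\D\oplus\operatorname{Hom}(\ell,\D))^{\oplus N}$. Therefore $w_d^N\omega^N=0$, where $\omega=\sum_iw_i(\D)x^{d-i}$ is the top class of $\operatorname{Hom}(\ell,\D)$. By the projective bundle formula, the mod $2$ cohomology of $\mathbb P(\D\oplus\R)$ is free over that of $M$ on $1,x,\dots,x^d$, and $x\omega=0$. So $\omega^2=w_d\omega$ and $w_d^{2N-1}\omega=0$. The coefficient of $x^d$ gives $w_d^{2N-1}=0$.

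Suppose finally that $N=1$. Then $\Phi$ is nowhere onto, so $Y$ has no zero. Put $X_0=Y$ and solve $[Y,X_j]=X_{j-1}$ for $1\leq j\leq d$. With $\phi_t=\exp(tY)$ we get
\[
(\phi_t)_*X_j=\sum_{i=0}^j\frac{(-t)^i}{i!}X_{j-i}.
\]
Fix $p\in M$. Since $\dim\D_p=d$, some real linear combination $X=\sum_{j\leq r}c_jX_j$ with $c_r\neq0$ vanishes at $p$. Then $(\phi_t)_*X$ vanishes at $\phi_t(p)$. But as $t\to\infty$, the fields $(-t)^{-r}(\phi_t)_*X$ converge uniformly to $c_rY/r!$, which is bounded away from zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The number $N=\lfloor q/(2d)\rfloor+2$ satisfies $(2N-1)d>n$. So $N_G\leq N$ by Lemmas~\ref{exist}, \ref{crit} and \ref{lin}(a). For $N=\max\{2,\nu\}$, the tuples without common zero form a nonempty open set. By Lemma~\ref{gen}(a) one of them satisfies the rank condition everywhere, and again $N_G\leq N$. The remaining assertions follow from Lemma~\ref{obs}.
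\end{proof}

\section{Applications}

We first specialize to $d=n$. A generic pair of vector fields then has no common zero, so the pairs satisfying the rank condition everywhere form an open and dense set. Theorem~\ref{main} and Lemmas~\ref{crit} and \ref{lin} give the following.

\begin{corollary}\label{two}
For every closed manifold $M$ of positive dimension,
\[
N_{\Diff(M)}=N_{\Gamma(TM)}=2.
\]
For an open and dense set of pairs of vector fields $(Y_1,Y_2)$ and all sufficiently small $t>0$, there are smooth tame maps $S_i$ near $e$, with $S_i(e)=e$, such that
\[
f=[S_1(f),\exp(tY_1)]\,[S_2(f),\exp(tY_2)].
\]
\end{corollary}

\begin{remark}
Zeng \cite{Zen} has shown that each individual vector field on $M$ is a single bracket. By Lemma~\ref{obs}, neither entry can be chosen independently of the vector field. Our lower bound for the group uses the normalization of \cite{HT}, namely that $S_1(e)=e$ and $h_1$ is an exponential. We do not decide whether some manifold admits a smooth representation $f=[a(f),b(f)]$ near $e$ with no condition on $a(e)$ and $b(e)$.
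\end{remark}

\begin{corollary}\label{sharp}
For all $d\geq1$ and $q\geq0$, the least value of $N_{\Diff(M,\F)}$ among foliations of dimension $d$ and codimension $q$ on closed manifolds is $2$, and the largest is $\lfloor q/(2d)\rfloor+2$. If $d\geq2$ or $q$ is odd, the largest value is attained by a fiber bundle.
\end{corollary}

\begin{proof}
A linear foliation of a torus has $\nu=1$, hence $N_G=2$. For the largest value we may assume $q\geq2d$.

Let $\lambda$ be the tautological line bundle over $\R P^q$ and put $a=w_1(\lambda)$. Foliate $M=\mathbb P(\R\oplus\lambda^{\oplus d})$ by its fibers. Let $x$ be the class of the tautological line bundle of $M$, and put $z=x+a$. Then $xz^d=0$ and $w(\D)=(1+x)(1+z)^d$. Consequently
\[
w_d=z^d+d\cdot xz^{d-1},\qquad z^{d+1}=az^d.
\]
If $d\geq2$, then for $m=\lfloor q/d\rfloor$ we get $w_d^{m+1}=z^{d(m+1)}=a^{dm}z^d\neq0$. By Theorem~\ref{main}, $2N_\goe-1\geq m+2$. If $d=1$, then $w_1=a$ and $a^q\neq0$, so $2N_\goe-1\geq q+1$. For $d\geq2$, and for $d=1$ with $q$ odd, this means $N_\goe\geq\lfloor q/(2d)\rfloor+2$.

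There remains the case $d=1$ with $n=q+1\geq3$ odd. Take
\[
M=\R P^n\,\#\,(\R P^{n-1}\times S^1).
\]
Let $x\in H^1(M;\Z/2)$ be the sum of the generators coming from $\R P^n$ and from $S^1$, and let $\ell$ be the line bundle with $w_1(\ell)=x$. Then $x^n\neq0$. The only obstruction to a nowhere vanishing section of $\operatorname{Hom}(\ell,TM)$ is its twisted Euler class. As $n$ is odd and $x\neq0$, Poincar\'e duality identifies the obstruction group with $\Z/2$, and the obstruction with the number $\sum_iw_{n-i}(TM)x^i[M]$. This number is a bordism invariant of $(M,x)$, hence additive under connected sums. It is $2^{n+1}-1\equiv1$ on the first summand and $\chi(\R P^{n-1})=1$ on the second, so it vanishes on $M$.

Thus $\ell$ embeds in $TM$ and defines a foliation with $w_1^n\neq0$. Theorem~\ref{main} gives $2N_\goe-1>n$, that is, $N_\goe\geq q/2+2$.
\end{proof}

\begin{example}
The Hopf fibration of $S^{2m+1}$, $m\geq1$, has $\nu=1$. Its fiber preserving group has $N_G=2$ for every $m$. By Theorem~\ref{dec}, every diffeomorphism near the identity is a product of three smoothly chosen factors, each preserving the fibers of a diffeomorphic copy of the Hopf fibration. By Proposition~\ref{opt} two factors do not suffice. With fixed circle fibrations at least $2m+1$ are needed.
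\end{example}

\begin{example}
Let $H$ be a compact connected Lie group of positive dimension. Corollary~\ref{two} replaces the bound $N_{\Diff(H)}\leq3(\dim H)^2$ of \cite{HT} by the exact value $2$. Theorem~\ref{dec} applies with three factors to the cosets of any circle subgroup.
\end{example}

\end{document}
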